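# Sine-Gordon < Massive Thirring, and the Exclusion Principle for Solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klassen and Melzer showed that the sine-Gordon model (SGM) and the massive Thirring model (MTM) differ in their sectors of odd charge. They proposed the exact SG spectrum at $\beta^2=4\pi$, and inferred the sign of the soliton $S$-matrix from an assumed exclusion principle. We prove an inequality between the two spectra for all $\beta^2<4\pi$, in every volume. For odd charge $Q$ the lowest SG level lies strictly below the lowest MT level. The two lowest MT levels in turn add up to at most the sum of the SG ground state energies of charges $Q\pm1$. For $Q=1$ this is an exclusion principle for solitons. The proof does not use integrability and covers multi-frequency potentials. The upper bound is saturated at $\beta^2=4\pi$ and fails beyond it. Together with the usual large-volume formulas it gives $S(0)=-1$ and a nonnegative scattering length.

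## 1. Introduction

We consider a scalar field in 1+1 dimensions with lagrangian

$$\mathcal L=\tfrac12\partial_\mu\varphi\,\partial^\mu\varphi-V(\beta\varphi),\qquad V(\theta)=\sum_{j=1}^N(a_j\cos j\theta+b_j\sin j\theta).\tag{1.1}$$

The potential is real and normal ordered, and $\varphi$ is identified with $\varphi+2\pi/\beta$. The winding number $Q$ of $\varphi$ is conserved and counts solitons. The case $N=1$ is the SGM. For $N>1$ one obtains multi-frequency models, which in general are not integrable.

For $N=1$ the fermionic partner of (1.1) is the MTM,

$$\mathcal L=\bar\Psi(i\gamma^\mu\partial_\mu-m_0)\Psi-\tfrac g2(\bar\Psi\gamma^\mu\Psi)^2,\qquad 1+g/\pi=4\pi/\beta^2.\tag{1.2}$$

Higher harmonics add multi-fermion terms. We use the names SGM and MTM for all $N$.

Klassen and Melzer [3] pointed out that the correspondence of Coleman [1] and Mandelstam [2] does not make the two theories equal. On a circle they share the sectors of even $Q$. For odd $Q$ the wave function of the zero mode of $\varphi$ is periodic in the SGM and antiperiodic in the MTM. At $\beta^2=4\pi$ they proposed the exact SG partition function. For general $\beta$ they concluded that the soliton $S$-matrix of [4] needs the opposite sign, so that $S(0)=-1$. Their direct argument assumes that interacting particles on a line obey an exclusion principle.

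The relation between the two models is now understood as a gauging of fermion parity [5]. For $N=1$ the nonlinear integral equation of Destri and de Vega [6] has been extended to the odd sectors of both models [7]. It rests on integrability, and its identification with the continuum hamiltonian is not proved in those papers. On the rigorous side, the SG interaction has been constructed for $\beta^2<4\pi$ [8] and, in finite volume, up to $8\pi$ [9]. Coleman's correspondence has been proved near the free Dirac point [10], and at that point in infinite volume [11]. None of these rigorous results orders the levels of the two theories or yields the exclusion principle.

Our result does both. On a circle of length $L$, let $E_Q$ be the lowest energy of charge $Q$ with a periodic zero mode. Let $\tilde E_Q\le\tilde E'_Q$ be the two lowest energies, counted with multiplicity, with an antiperiodic zero mode. Thus $E_Q$ is the SG ground state energy, and for odd $Q$ the $\tilde E_Q,\tilde E'_Q$ are MT levels. We will prove the following.

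*If $N^2\beta^2<4\pi$, then for all coefficients $a_j,b_j$, all $L>0$ and all $Q\in\mathbf Z$,*

$$E_Q<\tilde E_Q\qquad\text{and}\qquad \tilde E_Q+\tilde E'_Q\ \le\ E_{Q+1}+E_{Q-1}.\tag{1.3}$$

The first inequality is a simple positivity statement. The second is the main point. For $Q=1$ it reads

$$E_2-E_0\ \ge\ (E_1^{\rm MT}-E_0)+(E_1^{\rm MT\,\prime}-E_0)\ >\ 2\,(E_1^{\rm SG}-E_0).\tag{1.4}$$

Two solitons therefore cost at least as much as two fermions placed in different levels. It also follows that $E_Q$ is strictly convex in $Q$. Since $E_{-Q}=E_Q$ by reflection of space, $E_Q-E_0>|Q|(E_1-E_0)$ for $|Q|\ge2$.

The proof takes two copies of the field and exchanges them in regions bounded by level lines of their difference. On lattices this idea is familiar from cluster swapping [12] and from path-switching proofs of determinant identities [13]. In the continuum the free field jumps by a universal amount across a level line [14]. This jump fits inside one period of the difference field exactly when $\beta^2\le4\pi$.

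In sect. 2 we define the hamiltonians and reduce (1.3) to an inequality between amplitudes on a cylinder. Sect. 3 rewrites that inequality in terms of the difference field, and sect. 4 proves it. Sect. 5 contains two checks and the consequences for the $S$-matrix. These consequences rely on the standard particle picture, whereas (1.3) does not. Conventions are in appendix A, and two technical statements are proved in appendix B.

## 2. The Models in Finite Volume

### 2.1. Soliton sectors and twists

Let $t$ be euclidean time. In the sector of charge $Q$ we write

$$\varphi(x,t)=q(t)+\frac{2\pi Q}{\beta L}\,x+\xi(x,t).\tag{2.1}$$

In the free theory $q$ is a Brownian motion of variance $t/L$. The nonzero modes form an independent stationary gaussian field $\xi$, whose law at fixed time we call $\mu$. Let $\varphi_\epsilon$ be $\varphi$ convolved with a smooth radial bump of radius $\epsilon$. The interaction is

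$$I[t_1,t_2]=\lim_{\epsilon\to0}\int_{t_1}^{t_2}\!dt\int_0^L\!dx\sum_j\epsilon^{-j^2\beta^2/4\pi}\big(a_j\cos j\beta\varphi_\epsilon+b_j\sin j\beta\varphi_\epsilon\big).\tag{2.2}$$

We use the following known result [8,15].

**(A)** Let $N^2\beta^2<4\pi$. Let $\varphi$ be a centred gaussian field plus an independent continuous function. Suppose that near the region of integration the covariance is $-\frac1{2\pi}\ln|z-z'|$ plus a smooth function. Then (2.2) converges in $L^2$, also when restricted to a box, and the limit has exponential moments of all orders. These are bounded uniformly in the continuous function, which enters only as a phase.

For $\alpha\in\{0,\pi\}$ consider wave functions with $\Phi(q+2\pi/\beta,\xi)=e^{i\alpha}\Phi(q,\xi)$, square integrable for $dq\,d\mu$ over one period. The hamiltonian is defined by the Feynman–Kac formula

$$(e^{-t\mathcal H_{Q,\alpha}}\Phi)(q,\xi)=e^{-2\pi^2Q^2t/\beta^2L}\;\mathbf E_{q,\xi}\big[e^{-I[0,t]}\,\Phi(q(t),\xi(\cdot,t))\big].\tag{2.3}$$

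We have dropped the free Casimir energy, which cancels in (1.3). According to [3], the SGM has $\alpha=0$ and the MTM has $\alpha=\pi Q$ mod $2\pi$.

By (A), Hölder's inequality and hypercontractivity, (2.3) is a semigroup of bounded self-adjoint operators. Its kernel for $\alpha=0$ is the free kernel times the conditional expectation of $e^{-I}$. For large $t$ the free kernel is in $L^3$, so this product is square integrable by the inequalities of Jensen and Hölder.

The kernel is a sum of strictly positive terms, labelled by the number $n$ of periods through which $q$ advances. For $\alpha=\pi$ these terms are multiplied by $(-1)^n$. Both spectra are therefore discrete, and the ground state for $\alpha=0$ is strictly positive. Moreover, the kernel for $\alpha=\pi$ is strictly smaller in modulus than the kernel for $\alpha=0$. Using the modulus of the antiperiodic ground state as a trial function gives $E_Q<\tilde E_Q$.

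### 2.2. Amplitudes on the cylinder

Take the cylinder $0\le t\le T$ with $T>2$. Prescribe piecewise linear boundary values $f$ on the bottom and $g$ on the top, both of winding number $Q$ and measured in units of $2\pi/\beta$. Define

$$Z(f,g)=e^{-D(f,g)/2}\,\big\langle e^{-I[1,T-1]}\big\rangle_{f,g}.\tag{2.4}$$

The average is over the free field with these boundary values. $D$ is the Dirichlet energy of their harmonic extension, with the logarithmic divergences due to jumps subtracted (appendix A).

Let $\Phi_f$ be the state obtained by evolving the configuration $f$ for unit time with the free hamiltonian. It is square integrable, and positive if $\alpha=0$. Mehler's formula gives

$$\langle\Phi_f,e^{-(T-2)\mathcal H_{Q,\alpha}}\Phi_g\rangle=c_T\,c_f\,c_g\sum_{n\in\mathbf Z}e^{i\alpha n}Z(f,g+n).\tag{2.5}$$

Here $c_T>0$ is the same in all sectors, and $c_f,c_g>0$ do not depend on $T$.

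With $\sigma(x)=\lfloor x/L\rfloor+1$, set

$$f_0=\frac{(Q-1)x}{L},\quad f_1=f_0+\sigma(x),\quad f_2=f_0+\sigma(x-\tfrac L2),\quad f_{12}=f_1+f_2-f_0.$$

The winding numbers are $Q-1$, $Q$, $Q$ and $Q+1$. Define the *winding amplitude* and the *twisted amplitude* by

$$W=\sum_{n_1,n_2}Z(f_{12},f_{12}+n_1)\,Z(f_0,f_0+n_2),\qquad \Theta=\det_{i,j=1,2}\Big(\sum_n(-1)^nZ(f_i,f_j+n)\Big).$$

All sums converge absolutely, by (A) and the gaussian decay of $e^{-D/2}$. We will show that

$$W\le\Theta\qquad\text{for every }T>2.\tag{2.6}$$

This implies the second inequality in (1.3). Indeed, positive states overlap the ground states, so $c_T^2W\ge c\,e^{-T(E_{Q+1}+E_{Q-1})}$ with $c>0$. On the other hand, $c_T^2\Theta$ is a constant times the expectation value of the two-copy semigroup in $\Phi_{f_1}\wedge\Phi_{f_2}$. It is therefore at most $C\,e^{-T(\tilde E_Q+\tilde E'_Q)}$. Now let $T\to\infty$.

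## 3. The Difference Field

### 3.1. Two copies

Each term of $W$ and $\Theta$ is an average over two independent fields $\varphi_1,\varphi_2$. Put

$$s=\frac{\varphi_1+\varphi_2}{\sqrt2},\qquad h=\frac{\varphi_1-\varphi_2}{\sqrt2},\qquad P=\frac{\sqrt2\,\pi}{\beta}.$$

Then $s$ and $h$ are independent free fields, and their Dirichlet energies add up to those of $\varphi_1$ and $\varphi_2$. The total interaction has the density

$$2\sum_j\epsilon^{-j^2\beta^2/4\pi}\Big(a_j\cos\frac{j\pi s_\epsilon}P+b_j\sin\frac{j\pi s_\epsilon}P\Big)\cos\frac{j\pi h_\epsilon}P.\tag{3.1}$$

It is invariant under reflection of $h$ about any multiple of $P$. Let $F$ be the exponential of minus the total interaction.

Group the terms of $W$ and $\Theta$ according to $m=n_1+n_2$, where $n_1,n_2$ are the shifts in the two factors $Z$. For fixed $m$, the field $s$ has the same boundary values in all terms. We include the average over $s$ in all expectations below.

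To describe $h$, put $k=n_1-n_2$, so that $k\equiv m$ mod 2, and

$$u(x)=\sigma(x)+\sigma(x-\tfrac L2),\qquad v(x)=\sigma(x)-\sigma(x-\tfrac L2).$$

Here $u=\lfloor 2x/L\rfloor+1$ is a staircase, and $v=u$ mod 2 takes the values 0 and 1.

**(i)** In $W$, the field $h$ has boundary values $Pu$ on the bottom and $P(u+k)$ on the top. Call their harmonic extension $K^k$. It increases by $2P$ around the cylinder.

**(ii)** In $\Theta$, the field $h$ has boundary values $Pv$ on the bottom and $P(k\pm v)$ on the top, and the term carries the sign $\pm(-1)^m$. For each integer $n$ exactly one of these top functions takes its values in $\{nP,(n+1)P\}$, and its sign is $(-1)^n$. Call the corresponding harmonic extension $H^n$.

The folding map $y\mapsto\operatorname{dist}(y,2P\mathbf Z)$ sends the boundary values of every $K^k$ and every $H^n$ to those of $H^0$. For a harmonic function $H'$, write $\langle\cdot\rangle_{H'}$ for the average over the free field with mean $H'$, and put

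$$R[H']=\exp\Big(-\tfrac12\int\big(|\nabla H'|^2-|\nabla H^0|^2\big)\Big).\tag{3.2}$$

After removing a common positive factor, (2.6) follows if for each $m$

$$\sum_{k\equiv m}R[K^k]\,\langle F\rangle_{K^k}\ \le\ \sum_{n\in\mathbf Z}(-1)^nR[H^n]\,\langle F\rangle_{H^n}.\tag{3.3}$$

### 3.2. Level lines

Let $\lambda=\sqrt{\pi/8}$. The condition $\beta^2<4\pi$ is the same as

$$P>2\lambda.\tag{3.4}$$

We need the following facts about level lines. They are proved in [14,16] for simply connected domains, and in sect. 3 of [17] for finitely connected ones (see in particular Proposition 3.16 of the arXiv version).

**(B)** Let $\Omega$ be simply connected or annular. Let $h=H+\Gamma$, where $\Gamma$ is the Dirichlet free field and $H$ is harmonic with piecewise constant boundary values. Choose a starting point and a target on the same boundary component. Suppose the boundary values are $<y+2\lambda$ on the left arc between them and $>y$ on the right arc. Then $h$ determines a simple curve of zero area, the $(y\,|\,y+2\lambda)$ *line*, with these properties.

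- It runs until it reaches the target or the other boundary component, and it is continuous up to and including that time.
- It can hit a boundary point only if, as seen from the arriving curve, the boundary value is $<y+2\lambda$ just to the left of that point and $>y$ just to the right.
- Given the part $A$ traced up to a stopping time, $h$ is $H_A$ plus a Dirichlet free field in $\Omega\setminus A$. The harmonic function $H_A$ has the old boundary values on $\partial\Omega$, the value $y$ on the left of the curve, and the value $y+2\lambda$ on its right.

The construction can be repeated in the remaining domain. We call a set $A$ obtained in this way from an almost surely finite number of stopped lines an *explored set*.

### 3.3. Changing the boundary values

Let $H'$ be a second harmonic function on $\Omega$, possibly with an additive period. Suppose its boundary values are piecewise constant, with jumps at the same points as those of $H$ and of the same absolute size. Let $H'_A$ be harmonic in $\Omega\setminus A$, equal to $H'$ on $\partial\Omega$ and to $H_A$ on the lines. Put

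$$R_A[H']=\exp\Big(-\tfrac12\int_{\Omega\setminus A}\big(|\nabla H'_A|^2-|\nabla H_A|^2\big)\Big),$$

and write $R[H']$ for its value at $A=\emptyset$. For $H=H^0$ this agrees with (3.2).

**(C)** Suppose the explored set $A$ of $H+\Gamma$ stays in a fixed compact set, near which $H'-H$ has a single-valued branch that vanishes on $\partial\Omega$. Use this branch in defining $H'_A$. Then for every nonnegative functional $F'$,

$$R[H']\,\langle F'\rangle_{H'}=\mathbf E\big[R_A[H']\,\langle F'\rangle_{H'_A}\big].\tag{3.5}$$

This is a form of the Cameron–Martin formula; see [18] for closely related statements. A proof is in appendix B.

### 3.4. Reflections

Because of the regularization, the symmetry of (3.1) does not immediately allow us to reflect $h$ on just one side of a level line. The next statement, also proved in appendix B, shows that we may.

**(D)** Suppose that $(s,h)$ and $(s,h')$ have laws absolutely continuous with respect to ensembles of sect. 3.1. Suppose that, conditionally on $s$, an open set $O$ and distributions $X,X'$, we have $h=X+\Gamma$ and $h'=X'-\Gamma$, where $\Gamma$ is a Dirichlet free field in $O$. Let $B$ be a box, and assume that in a neighbourhood of $B$:

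- $X=X'$ outside $O$;
- $X+X'=2c$ in $O$, where $c$ is locally constant with values in $P\mathbf Z$;
- $X-c$ is harmonic in $O$ and tends to zero at $\partial O$.

Then $h$ and $h'$ almost surely have the same interaction in $B$.

We will use a countable family of boxes, which tile the slab $1\le t\le T-1$ arbitrarily finely.

## 4. Comparison of the Sine-Gordon and Massive Thirring Amplitudes

From now on $\mathbf E$ refers to the field with mean $H^0$, whose boundary values are $0$ and $P$. Let $\eta$ be its $(0\,|\,2\lambda)$ line, started at $x=0$ on the bottom and aimed at $x=L/2$ on the bottom.

By (B) and (3.4), $\eta$ meets the boundary only at its endpoints. It either returns to its target, or ends at the point of the top where the boundary value jumps upwards. Call the second event $\mathcal X$. We will prove (3.3) by placing $\mathbf E[1_{\mathcal X}F]$ between its two sides.

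### 4.1. The twisted amplitude

**4.1.1. The exploration.** Fix a small $\epsilon>0$. The unexplored region next to the top is an annulus, and we call its other boundary component the *inner boundary*. If $\eta$ returns to the bottom, the inner boundary either has the constant value $0$ or consists of two arcs with values $2\lambda$ and $P$.

We continue with lines that join two points of the inner boundary. The procedure is a version of the construction of two-valued sets in [19].

**(i)** Suppose there are two arcs with values $c$ and $y$, where $y$ is the more recent value (initially $c=2\lambda$, $y=P$). Start at the junction with the lower value on its left, and aim at the other junction. Draw the $(y-2\lambda\,|\,y)$ line if $y>c$, and the $(y\,|\,y+2\lambda)$ line if $y<c$. The new inner boundary is either constant with value $y$, or has the values $c$ and $y\mp2\lambda$, respectively.

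**(ii)** Suppose the value is a constant $c\in(0,P)$. Let $y$ be the point of $[0,P-2\lambda]$ nearest to $c-\lambda$, so that $y<c<y+2\lambda$. Draw the $(y\,|\,y+2\lambda)$ line between two points of the inner boundary. The new values are $c$ and $y$, or $c$ and $y+2\lambda$.

All values stay in $[0,P]$. We call the exploration *finished* when the inner boundary has the constant value $0$ or $P$. We also stop it, unfinished, as soon as any line (including $\eta$) reaches $t=T-\epsilon$. Let $A$ be the resulting set.

Almost surely only finitely many lines are drawn. To see this, fix a point $z$ at height $T-\epsilon/2$. After $i$ lines, let $\bar y_i$ be the average of the inner boundary values with respect to harmonic measure from $z$. The conditional mean of the field at $z$ is a bounded martingale. Both the contribution of the top to this mean and the harmonic measure of the inner boundary are monotone in $i$. Hence $\bar y_i$ converges.

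Suppose the exploration never stopped. After a use of rule (ii), the next constant value is $0$, $P$, or at distance at least $\lambda$ from the previous one. So there can be only finitely many constant stages. From then on $c$ is fixed, and eventually $y_i$ alternates between two values on opposite sides of $c$. We have

$$\bar y_i-c=(1-w_i)(y_i-c),$$

where $w_i<1$ is the relative harmonic measure of the arc with value $c$. This arc only shrinks, while the harmonic measure of the whole inner boundary grows, so $w_i$ is nonincreasing. Then $\bar y_i$ cannot converge, a contradiction.

**4.1.2. Cancellation.** The function $H^n-H^0$ vanishes on the bottom, so (C) applies to $A$:

$$R[H^n]\langle F\rangle_{H^n}=\mathbf E\big[1_{\rm finished}\,R_A[H^n]\,\langle F\rangle_{H^n_A}\big]+\rho_n(\epsilon),\tag{4.1}$$

where $\rho_n\ge0$ is the contribution of unfinished explorations.

Suppose the exploration finishes with inner value $jP$, where $j\in\{0,1\}$. Let $O$ be the remaining annulus and put $n'=2j-1-n$. Then $H^{n'}_A=2jP-H^n_A$ in $O$, and the two functions agree elsewhere. Hence $R_A[H^{n'}]=R_A[H^n]$. By (D), applied after conditioning on the field outside $O$, the two averages of $F$ agree as well.

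Since $n$ and $n'$ have opposite parity, the finished terms cancel in the alternating sum. The right side of (3.3) therefore equals $\sum_n(-1)^n\rho_n(\epsilon)$. On $\mathcal X$ the exploration is unfinished, so

$$\rho_0(\epsilon)\ge\mathbf E[1_{\mathcal X}F].\tag{4.2}$$

**4.1.3. The remainders.** We now show that $\rho_n(\epsilon)\to0$ for $n\ne0$. Let $\omega_A$ be the harmonic measure of the top in the complement of $A$, and put

$$C_A=\int|\nabla\omega_A|^2,\qquad Y_A=\int\nabla\omega_A\cdot\nabla H^n_A.$$

Take $n\ge1$. The top values of $H^n_A$ are at least $P$ and the inner values are at most $P$, so $Y_A\ge0$ by (A.3). Apply (C) with $F'=1$ to $H^n+\theta t/T$, where $\theta>0$:

$$\mathbf E\big[R_A[H^n]\,e^{-\theta Y_A-\theta^2C_A/2}\big]=R[H^n]\,e^{-\theta Y_\emptyset-\theta^2C_\emptyset/2}.$$

Subtracting this from the same identity at $\theta=0$ gives

$$\mathbf E\big[R_A[H^n]\,(1-e^{-\theta^2C_A/2})\big]\le R[H^n]\,\big(1-e^{-\theta Y_\emptyset-\theta^2C_\emptyset/2}\big).\tag{4.3}$$

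For $n\le-1$ we have $Y_A\le0$, and (4.3) holds with $\theta<0$.

An unfinished $A$ connects the bottom to a point at distance $\epsilon$ from the top. Every circle around this point with radius between $\epsilon$ and a fixed $r_0$ contains an arc along which $\omega_A$ goes from 0 to 1. Hence $C_A\ge\frac1{2\pi}\ln(r_0/\epsilon)$. Letting $\epsilon\to0$ and then $\theta\to0$ in (4.3), we obtain

$$\mathbf E\big[1_{\rm unfinished}\,R_A[H^n]\big]\to0.$$

By (A), (C) and the Schwarz inequality, $\rho_n(\epsilon)\to0$. The $\rho_n$ are bounded by the summable left sides of (4.1). With (4.2) we conclude that

$$\sum_n(-1)^nR[H^n]\,\langle F\rangle_{H^n}\ \ge\ \mathbf E[1_{\mathcal X}F].\tag{4.4}$$

### 4.2. The winding amplitude

Pass to the covering strip, and lift $\eta$ so that it starts at $x=0$. On $\mathcal X$ it ends on the top at one of the points $x_k=-kL/2$, with $k\equiv m$. This divides $\mathcal X$ into disjoint events $\mathcal X_k$. Fix $k$ and write $K=K^k$.

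**4.2.1. The first line.** On the boundary, $K-H^0$ vanishes except on the set $\mathcal B$ consisting of $|x|\ge L/2$ on the bottom and $|x-x_k|\ge L/2$ on the top. For an initial segment $A$ of $\eta$, define $K_A$ by giving it the values $(2jP\,|\,2jP+2\lambda)$ on the translate $A+jL$.

Folding maps the boundary values of $K_A$ to those of $H^0_A$, and it does not increase distances. So (A.3) gives

$$R_A[K]\le1.\tag{4.5}$$

Stop $\eta$ when it comes within a small distance $\epsilon$ of $\mathcal B$ or of a nontrivial translate of its own past. Then (3.5) holds for $K$ and the stopped curve. To check this, trace the curve in steps of size $\epsilon/4$. In the disc of radius $\epsilon/2$ around the current tip, $K_A-H^0_A$ vanishes on the boundary of the slit domain, so (C) applies to each step. Continuity of $\eta$ makes the number of steps finite, and (4.5) allows passage to the limit.

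On $\mathcal X_k$ the curve is never stopped once $\epsilon$ is small enough. Otherwise it is stopped closer and closer to its endpoint, and we claim that $R_A[K]\to0$. In each of the three possible cases there is a side $J$ of $\eta$, and a boundary arc $J'$ adjacent to it at the endpoint, between which $K_A$ differs by more than $H^0_A$ does:

| Endpoint | $J$ | $J'$ | Difference of $K_A$ | Difference of $H^0_A$ |
|---|---|---|---|---|
| $L/2$, bottom | left side | $(L/2,L)$ | $2P$ | $0$ |
| $-L/2$, bottom | right side | $(-L,-L/2)$ | $P+2\lambda$ | $P-2\lambda$ |
| $x_{k'}\ne x_k$, top | left side | $(x_{k'}-L/2,\,x_{k'})$ | $\lvert k-k'\rvert P$ | $0$ |

In the complement of the complete curve and its translates, the excursion measure between the adjacent arcs $J$ and $J'$ is infinite. By monotonicity in the domain, the measure between $J'$ and the traced part of $J$ then tends to infinity. All contributions in (A.3) to the energy difference are nonnegative, so $R_A[K]\to0$.

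By (4.5), (A) and the Schwarz inequality, the stopped curves contribute nothing to (3.5) as $\epsilon\to0$. Hence

$$R[K]\,\langle F\rangle_K=\mathbf E\big[1_{\mathcal X_k}\,R_\eta[K]\,\langle F\rangle_{K_\eta}\big].\tag{4.6}$$

**4.2.2. The second line.** Condition on $\eta$, with $\mathcal X_k$ occurring, and let $S$ be the simply connected region between $\eta$ and $\eta+L$. Going counterclockwise, its boundary consists of four arcs: the right side of $\eta$, the bottom arc $(0,L/2)$, a *far arc* containing $\eta+L$, and the top arc $(x_k,x_k+L/2)$. On these arcs

$$K_\eta=(2\lambda,\,P,\,2P,\,P),\qquad H^0_\eta=(2\lambda,\,P,\,0,\,P).$$

Let $\eta'$ be the $(P-2\lambda\,|\,P)$ line of the field with mean $K_\eta$ in $S$, from the start of $\eta$ to its end. It exists because $2\lambda<P$. By (B) it may touch $\eta$, but it stays at a positive distance from the far arc.

Let $O$ be the region to the right of $\eta'$. After $\eta'$ has been drawn, the two harmonic functions are related by $H^0_{\eta\cup\eta'}=2P-K_{\eta\cup\eta'}$ in $O$, and they agree in the rest of $S$. Their gradients thus have the same modulus everywhere.

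Their averages of $F$ agree too. A sufficiently small box on the covering strip meets at most one translate of the closed region between $\eta$ and $\eta'$. After a shift by a multiple of $2P$ we may assume it is the region itself. Then (D) applies, with $c=P$ in $O$ and $c=0$ in the translate $O-L$.

Now apply (C) in $S$, with $H=K_\eta$ and $H'=H^0_\eta$, stopping $\eta'$ if it comes within $\epsilon$ of the far arc. The prefactor on the left of (3.5) is $1/R_\eta[K]$, and the weight of a completed line is 1. Discard the nonnegative contribution of the stopped lines and let $\epsilon\to0$. This gives

$$\langle F\rangle_{H^0_\eta}\ \ge\ R_\eta[K]\,\langle F\rangle_{K_\eta}.$$

Inserting this in (4.6) and summing over $k$, we find

$$\sum_{k\equiv m}R[K^k]\,\langle F\rangle_{K^k}\ \le\ \mathbf E[1_{\mathcal X}F].\tag{4.7}$$

Eqs. (4.4) and (4.7) prove (3.3), hence (2.6), and hence (1.3). ∎

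## 5. Observables

### 5.1. UV check

For $V=0$ and $r^2=\beta^2/4\pi$, the levels without oscillator excitations are

$$\frac{2\pi}L\Big[\frac{Q^2}{4r^2}+\Big(n+\frac\alpha{2\pi}\Big)^2r^2\Big],\qquad n\in\mathbf Z.$$

Therefore

$$E_{Q+1}+E_{Q-1}-\tilde E_Q-\tilde E'_Q=\frac\pi L\Big(\frac1{r^2}-r^2\Big).\tag{5.1}$$

This is negative for $\beta^2>4\pi$. So (1.3) cannot be extended to the repulsive regime.

### 5.2. The free Dirac point

At $\beta^2=4\pi$, just outside the range of our proof, the spectra of [3] are those of free fermions with momenta in

$$\frac{2\pi}L\Big(\mathbf Z+\frac{Q-1}2+\frac\alpha{2\pi}\Big).$$

The sectors $(Q\pm1,0)$ and $(Q,\pi)$ then have the same momenta and the same Casimir energy. For $Q\ge1$, the ground state of charge $Q+1$ is obtained from that of charge $Q-1$ by filling both momenta $\pm\pi Q/L$. The two lowest twisted states of charge $Q$ fill one of these momenta each.

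The upper bound in (1.3) is thus an equality for every mass and every $L$. The spectrum proposed in [3] is the extremal case of our inequality.

### 5.3. $S$-matrices

In this subsection only, we assume the usual particle picture. That is, there is one vacuum per period, there is a mass gap, and the lightest state of charge 1 is a particle of mass $M$. We also assume Lüscher's large-volume formulas [20]. We assume neither integrability nor an exclusion principle.

A single soliton with an antiperiodic zero mode has lowest momenta $\pm\pi/L$. Up to exponentially small terms, (1.4) becomes

$$E_2-E_0\ \ge\ 2\sqrt{M^2+\pi^2/L^2}.\tag{5.2}$$

In particular, two solitons have no bound state. Their levels of zero total momentum are $2\sqrt{M^2+p^2}$, where

$$e^{ipL}S(p)=1,\qquad S(p)=S(0)\,e^{-2iap+O(p^3)},\qquad S(0)=\pm1.$$

Here $a$ is the scattering length, with the sign that makes it positive for hard rods.

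If $S(0)$ were $+1$, there would be a level with $p=0$, contradicting (5.2). So $S(0)=-1$, and the lowest momentum is $p=\pi/(L-2a)+O(L^{-4})$. A second use of (5.2) then gives

$$S(0)=-1,\qquad a\ge0.\tag{5.3}$$

The MTM describes the same levels by antiperiodic fermions, and so has the opposite sign of $S$. This is the sign rule of [3], now obtained for non-integrable potentials as well.

For $N=1$ we can compare with the exact amplitude [4]. With $\nu=\beta^2/(8\pi-\beta^2)$ it gives

$$a=\frac1M\int_0^\infty d\kappa\,\frac{\sinh\frac{\pi(1-\nu)\kappa}2}{\sinh\frac{\pi\nu\kappa}2\,\cosh\frac{\pi\kappa}2},$$

which is positive precisely for $\beta^2<4\pi$.

## 6. Discussion

The proof uses only the periodicity and locality of the potential, together with (A). It applies unchanged when $a_j$ and $b_j$ are bounded functions of $x$. It also covers the kink theories SG$(\beta,k)$ of [3] for $\beta^2<4\pi$, since these are (1.1) with coupling $\beta/k$ and $V=a_k\cos k\theta$.

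At finite soliton density one expects a Luttinger liquid, with velocity $v_s$ and parameter $K_{\rm L}$. After subtracting $2E_Q$, the two sides of the second inequality in (1.3) are then $\pi v_sK_{\rm L}/L$ and $\pi v_s/(K_{\rm L}L)$. Whenever this description holds, (1.3) gives $K_{\rm L}\le1$. For the integrable model this agrees with the Bethe Ansatz analysis of [21].

Three questions remain open. We have not shown that the upper bound in (1.3) is strict for all $L$ when $\beta^2<4\pi$. We have not proved the particle picture assumed in sect. 5.3. Finally, for $4\pi<\beta^2<8\pi$ an exclusion principle should still hold, but by (5.1) it must take a weaker form than (1.3).

## Appendix A. Conventions

The free action is $\frac12\int|\nabla\varphi|^2$, and the Dirichlet free field has covariance $(-\Delta)^{-1}$. The field $\xi$ has covariance

$$\frac1{2L}\sum_{\kappa\ne0}\frac{e^{i\kappa x-|\kappa t|}}{|\kappa|},\qquad \kappa\in\frac{2\pi}L\mathbf Z.$$

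If the boundary values of a harmonic function $H$ on the cylinder have jumps $\delta_i$, we set

$$D=\lim_{\epsilon\to0}\Big(\int_{\epsilon<t<T-\epsilon}|\nabla H|^2-\frac1\pi\sum_i\delta_i^2\,\ln\frac1\epsilon\Big).\tag{A.1}$$

Let $f_\kappa,g_\kappa$ be the Fourier modes of the boundary values of $H$ after removal of the linear part, and let $w=2\pi Q/\beta$. Up to terms depending on $f$ alone or $g$ alone, and not on $T$, the energy (A.1) equals

$$\frac{w^2T}L+\frac{L\,(f_{\kappa=0}-g_{\kappa=0})^2}T+L\sum_{\kappa\ne0}|\kappa|\Big[(|f_\kappa|^2+|g_\kappa|^2)(\coth|\kappa|T-1)-\frac{2\,{\rm Re}\,f_\kappa\bar g_\kappa}{\sinh|\kappa|T}\Big].\tag{A.2}$$

This is $-2$ times the exponent of the free transition kernel, including the winding factor in (2.3). Eq. (2.5) follows.

If $H$ and $H'$ have jumps of equal absolute size at the same points, then

$$|\nabla H'|^2-|\nabla H|^2=\nabla(H'-H)\cdot\nabla(H'+H)$$

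is integrable, because at each jump only one factor is singular. Its integral is the difference of the energies (A.1).

We also use Douglas's formula. For harmonic functions on an annular domain,

$$\int\nabla H\cdot\nabla H'=\frac12\iint\Pi(d\zeta,d\zeta')\,\big(H(\zeta)-H(\zeta')\big)\big(H'(\zeta)-H'(\zeta')\big).\tag{A.3}$$

Here $\Pi$ is the Brownian excursion measure between boundary points of the universal cover. The point $\zeta$ runs over one period of the boundary and $\zeta'$ over all of it. The measure $\Pi$ is positive, conformally invariant and increasing in the domain. In the half plane it equals $d\zeta\,d\zeta'/\pi(\zeta-\zeta')^2$.

## Appendix B. Changes of Boundary Values and Reflections

**Proof of (C).** Put $G=H'-H$. Let $\chi$ be a smooth cutoff, equal to 1 near the given compact set and supported in the neighbourhood where the hypothesis holds. Then $\psi=\chi G$ lies in $H^1_0(\Omega)$.

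Write $\|\cdot\|$ for the Dirichlet norm and $(\Gamma,\psi)=-\int\Gamma\Delta\psi$. By the Cameron–Martin theorem, under the weight

$$\exp\big((\Gamma,\psi)-\tfrac12\|\psi\|^2\big)$$

the field $H'+\Gamma-\psi$ is a free field with mean $H'$.

Given $A$, write $\Gamma=\Gamma_A+\Gamma^A$, where $\Gamma_A=H_A-H$ and $\Gamma^A$ is a Dirichlet free field in $\Omega\setminus A$. Similarly write $\psi=\psi_A+\psi^A$, where $\psi^A$ is the orthogonal projection on $H^1_0(\Omega\setminus A)$. The weight factorizes. One factor shifts $\Gamma^A$ by $\psi^A$, and the other is

$$\exp\big((\Gamma_A,\psi)-\tfrac12\|\psi_A\|^2\big).\tag{B.1}$$

The conditional mean of the new field is $H'+\Gamma_A-\psi_A=H'_A$. It remains to identify (B.1) with $R_A[H']/R[H']$. Expanding,

$$\int\big(|\nabla H'_A|^2-|\nabla H_A|^2\big)-\int\big(|\nabla H'|^2-|\nabla H|^2\big)=\|\psi_A\|^2-2\int\nabla\psi_A\cdot\nabla H'+2\int\nabla(G-\psi_A)\cdot\nabla\Gamma_A.$$

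The middle term vanishes, since $H'$ is harmonic and $\psi_A\in H^1_0(\Omega)$. In the last term write $G-\psi_A=(G-\psi)+\psi^A$. The part containing $\psi^A$ vanishes, since $\Gamma_A$ is harmonic off $A$. The gradient of $G-\psi$ vanishes near $A$, and $\Gamma_A$ vanishes on $\partial\Omega$. The remaining part is therefore $2\int\Gamma_A\Delta\psi=-2(\Gamma_A,\psi)$, as required.

The jumps produce no boundary terms in these integrations by parts. In a local uniformizing coordinate at a jump, one factor has gradient $O(1/r)$ while the other vanishes linearly. ∎

**Proof of (D).** Let $\chi$ be a smooth cutoff, equal to 1 near $B$ and supported where the hypotheses hold. Since $X-c$ is harmonic and tends to zero at $\partial O$, the function $\chi(X-c)$ lies in $H^1_0(O)$. Extend it by zero and put $Y=\chi(X-c)+\Gamma$.

Let $X_0$ equal $c$ in $O$ and $X$ elsewhere. Near $B$ we have

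$$h=X_0+Y,\qquad h'=X_0-Y.$$

By the Cameron–Martin theorem, the conditional law of $Y$ is equivalent to that of $\Gamma$.

Let $J_\epsilon(Y)$ be the difference of the regularized interactions of these two fields in $B$. By (A) and absolute continuity, it converges almost surely along a fixed sequence $\epsilon\to0$ to a limit $J(Y)$. Hence $J(\Gamma)$ is also defined almost surely.

A point whose $\epsilon$-disc lies in $O$ contributes nothing to $J_\epsilon$, because (3.1) is invariant under reflection about $c$. It follows that $J(Y+\psi)=J(Y)$ for every $\psi\in C_c^\infty(O)$. Expand $\Gamma$ in an orthonormal basis of $H_0^1(O)$ consisting of such functions. Then $J(\Gamma)$ is unaffected by any finite set of the independent coefficients. By Kolmogorov's zero–one law it is almost surely constant.

Finally, $J$ is odd and $\Gamma$ has the same law as $-\Gamma$, so the constant is zero. ∎
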